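\documentclass[12pt]{amsart}
\usepackage{amssymb,latexsym}
\usepackage[mathscr]{eucal}

\theoremstyle{plain}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{corollary}[theorem]{Corollary}
\newtheorem{lemma}[theorem]{Lemma}
\theoremstyle{definition}
\newtheorem{remark}[theorem]{Remark}
\newtheorem{definition}[theorem]{Definition}
\newtheorem{example}[theorem]{Example}
\numberwithin{equation}{section}

\newcommand{\co}{\mathrm{c}_{\mathrm{o}}^*}
\newcommand{\PL}{\mathscr{PL}}
\newcommand{\DPL}{\Delta_{1/2}\mathscr{PL}}
\newcommand{\SPL}{\mathscr{SPL}}
\newcommand{\SIPL}{\mathscr{S}_\infty\mathscr{PL}}
\newcommand{\Q}{\mathscr{Q}}

\begin{document}

\title{Density in B(H) Lattices by Geometric Means}
\author{Claude}
\date{Autonomous unpublished manuscript}
\keywords{operator ideals, arithmetic means, quasiconcave functions}
\subjclass{Primary: 47B10, 47L20; Secondary: 46A45, 46B70}

\begin{abstract}
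This paper gives a short proof of the density theorem of Kaftal and Weiss for principal ideals of $B(H)$. The theorem says that if one of two properly nested principal ideals has a $\Delta_{1/2}$ generator, is arithmetic mean stable, or is arithmetic mean at infinity stable, then some principal ideal strictly between them has the same property. We represent the two ideals by quasiconcave functions $f$ and $g$, and take the ideal represented by $f^{1-\theta}g^\theta$ for small $\theta>0$. This one formula replaces the six inductive constructions of the original proof. It also gives upper density in the lattice of all ideals, and a continuum of intermediate ideals in every case.
\end{abstract}
\maketitle

\section{\leftline{Introduction}}\label{S:1}

By the work of Calkin \cite{jC41}, questions about two-sided ideals of $B(H)$ are questions about sequences decreasing to zero. For commutators and traces, the decisive operations on these sequences are the arithmetic mean and the arithmetic mean at infinity. Dykema, Figiel, Weiss and Wodzicki \cite{DFWW} showed that the ideals with no nonzero trace are those stable under the first operation (am-stable). Kaftal and Weiss \cite{KW10} showed that, inside the trace class, the ideals with only one trace up to scalars are those stable under the second (am-$\infty$ stable).

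In \cite{KW11} the same two authors examined how the following sublattices sit in the lattice $\mathscr L$ of all nonzero proper ideals.\\
$\bullet~\PL$: the principal ideals,\\
$\bullet~\DPL$: those generated by a $\Delta_{1/2}$ sequence,\\
$\bullet~\SPL$: those generated by a regular sequence (the am-stable ones),\\
$\bullet~\SIPL$: those generated by an $\infty$-regular sequence (the am-$\infty$ stable ones).

A sublattice $\mathscr L'$ of $\mathscr L''$ is \textit{upper} (resp., \textit{lower}) \textit{dense} in $\mathscr L''$ if, whenever $I\in\mathscr L'$, $J\in\mathscr L''$ and $I\subsetneq J$ (resp., $J\subsetneq I$), some member of $\mathscr L'$ lies strictly between $I$ and $J$. The main theorem of \cite{KW11} is that all four lattices are upper and lower dense in $\PL$ and upper dense in $\mathscr L$ (Theorems 3.9, 3.10, 3.13 and Corollary 3.14 there, in the numbering of the arXiv version). It underlies the results of that paper on first order arithmetic mean ideals and on equality cancellation.

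The original proof is the only one we know of. For each of the last three lattices and each direction of inclusion, it chooses blocks of indices inductively, alters a generator on those blocks, and then verifies that the new sequence is in the right class and generates a new ideal. The am-$\infty$ case takes two further lemmas, and $\PL$ is treated separately through strongly soft-complemented ideals. The goal of this paper is to obtain all the cases from a single construction that involves no choice of blocks.

Section 2 fixes the notation and recalls the Potter-type conditions for the three classes of generators. These conditions are known and are quoted in \cite{KW11}. We prove them, so that nothing is assumed beyond Calkin's correspondence.

In Section 3 we replace a generator by a quasiconcave function, its \textit{profile}, which records where its graph meets each ray from the origin. Inclusion of principal ideals then becomes the relation $f=O(g)$, with no ampliations (Lemma \ref{L:order}). This idea comes from interpolation theory. The profile is equivalent to the $K$-functional for rank and operator norm, which goes back to Peetre and Sparr \cite{PS72}. It is the functional $M_t$ used by Huang and Sukochev in \cite[Section 6]{HS19}, and Lemma \ref{L:order}(ii) is a discrete form of a comparison result proved there and credited, in the commutative case, to Astashkin. We also check that the Potter-type conditions pass to profiles and back (Lemma \ref{L:transfer}).

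In Section 4 we prove the density theorem (Theorem \ref{T:density} and Corollary \ref{C:L}). If $f$ and $g$ are profiles for two properly nested ideals, then the functions $f^{1-\theta}g^\theta$ give a strictly monotone path from one ideal to the other. Geometrically, they are the logarithmic radial combinations, as in \cite{GHWY}, of the regions under the two graphs. What we add to these known tools is the following observation. However irregular a generator is, its profile grows with exponent between $0$ and $1$. So the factor $g^\theta$ can move a growth exponent by at most $\theta$, while each of the three classes is described by a strict inequality on such an exponent.

\section{\leftline{Notation and preliminary results}}\label{S:2}

Throughout, $H$ is a separable infinite-dimensional Hilbert space, and ideals are two-sided, nonzero and proper. Write $\co$ for the set of nonincreasing sequences tending to $0$, $\Sigma(I)\subset\co$ for the set of s-number sequences of the operators in an ideal $I$, and $(\xi)$ for the ideal generated by $\operatorname{diag}\xi$. Every principal ideal is $(\xi)$ for some $\xi\in\co$ that is \textit{normalized}, i.e., has $\xi_1=1$. This includes the finite rank ideal $F$, generated by $\langle1,0,0,\dots\rangle$.

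By Calkin's correspondence, $\xi\in\Sigma((\eta))$ if and only if $\xi=O(D_k\eta)$ for some $k\in\mathbb N$, where $(D_k\eta)_j:=\eta_{\lceil j/k\rceil}$. We use this in the form
\begin{equation}\label{e:calkin}
(\xi)\subset(\eta)\iff\text{there is $k\in\mathbb N$ with $\xi_{kn}\le k\eta_n$ for all $n$.}
\end{equation}
Indeed, $\xi\le CD_m\eta$ gives this inequality for every $k\ge\max(C,m)$, and the inequality gives $\xi_j\le k\eta_{\lfloor j/k\rfloor}\le k(D_{2k}\eta)_j$ for $j\ge k$.

The two arithmetic means of $\xi\in\co$, the second defined for summable $\xi$, are
\[
(\xi_a)_n:=\frac1n\sum_{j\le n}\xi_j\qquad\text{and}\qquad(\xi_{a_\infty})_n:=\frac1n\sum_{j>n}\xi_j.
\]
The sequence $\xi$ satisfies the \textit{$\Delta_{1/2}$-condition} if $\xi_n=O(\xi_{2n})$. It is \textit{regular} if $\xi_a=O(\xi)$, and \textit{$\infty$-regular} if it is summable and $\xi_{a_\infty}=O(\xi)$.

A nonnegative sequence or function $u$ is \textit{almost increasing} (resp., \textit{almost decreasing}) if there is a constant $C$ with $u(s)\le Cu(t)$ (resp., $u(t)\le Cu(s)$) whenever $s\le t$. The next lemma is of a kind going back to Bari and Stechkin \cite{BS56}; see \cite[Section 2.4 and Theorem 3.10]{DFWW} and \cite[Theorem 4.12]{KW10}. The argument is the standard one (cf. \cite[Section 2.1]{GI02}).

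\begin{lemma}\label{L:potter}
Let $\xi\in\co$ be normalized.
\begin{enumerate}
\item[(i)] $\xi$ satisfies the $\Delta_{1/2}$-condition if and only if $n^p\xi_n$ is almost increasing for some $p>0$.
\item[(ii)] $\xi$ is regular if and only if $n^p\xi_n$ is almost increasing for some $0<p<1$.
\item[(iii)] $\xi$ is $\infty$-regular if and only if $n^p\xi_n$ is almost decreasing for some $p>1$.
\end{enumerate}
\end{lemma}

\begin{proof}
For sufficiency in (i), compare the indices $n$ and $2n$. In (ii) (resp., (iii)), sum the inequality $\xi_j\le Cn^p\xi_n\,j^{-p}$ over $j\le n$ (resp., $j>n$). The sum is at most $Cn\xi_n/|1-p|$.

For necessity, note first that if $u\ge0$ is monotone, $q\in\mathbb R$, and $u_{2n}\ge2^qu_n$ (resp., $u_{2n}\le2^qu_n$) for all $n$, then $u_n/n^q$ is almost increasing (resp., almost decreasing). Indeed, if $2^jm\le n<2^{j+1}m$ with $j\ge0$, then $u_n$ lies between $u_{2^jm}$ and $u_{2^{j+1}m}$, and both of these are at least $2^{-|q|}(n/m)^qu_m$ (resp., at most $2^{|q|}(n/m)^qu_m$). Taking $u=\xi$ proves (i).

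In (ii) take $u_n:=\sum_{j\le n}\xi_j$, so that $u_{n+1}-u_n=\xi_{n+1}$. In (iii) take $u_n:=n\xi_n+2\sum_{j>n}\xi_j$, so that $u_n-u_{n+1}\ge\xi_{n+1}$. In both cases $n\xi_n\le u_n\le Mn\xi_n$ for some $M\ge1$, and therefore
\[
|u_{2n}-u_n|\ge n\xi_{2n}\ge\frac{u_{2n}}{2M}.
\]
Define $\delta\in(0,1)$ by $2^\delta=1+\frac1{2M}$. Then $u_{2n}\ge2^\delta u_n$ in (ii) and $u_{2n}\le2^{-\delta}u_n$ in (iii). Since $u_n\asymp n\xi_n$, the claims follow with $p=1-\delta$ and $p=1+\delta$ respectively.
\end{proof}

\begin{remark}\label{R:stable}
An ideal $I$ is am-stable if $\Sigma(I)$ is invariant under $\eta\mapsto\eta_a$. It is am-$\infty$ stable if $\Sigma(I)\subset\ell^1$ and $\Sigma(I)$ is invariant under $\eta\mapsto\eta_{a_\infty}$. For $I=(\xi)$ these properties are known to be equivalent to regularity and $\infty$-regularity of $\xi$ (see \cite{KW10}), and this too can be read off from \eqref{e:calkin}. If $(\xi_a)_{kn}\le k\xi_n$, then $\xi_a\le k^2\xi$. If $(\xi_{a_\infty})_{kn}\le k\xi_n$, then $\xi_{a_\infty}\le(k+k^2)\xi$. In the other direction, $\eta\le CD_k\xi$ implies $(\eta_a)_{kn}\le C(\xi_a)_n$ and, for summable $\xi$, $(\eta_{a_\infty})_{kn}\le C(\xi_{a_\infty})_n$.
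\end{remark}

\section{\leftline{Profiles of principal ideals}}\label{S:3}

\begin{definition}\label{D:profile}
Let $\Q$ be the set of nondecreasing functions $f$ on $[1,\infty)$ such that $f(1)=1$ and $f(t)/t$ is nonincreasing with limit $0$. We call $f\in\Q$ a \textit{profile} of a normalized $\xi\in\co$ if
\begin{equation}\label{e:profile}
f(t)\ge n\iff t\xi_n\ge n\qquad\text{for all $n\in\mathbb N$ and $t\ge1$.}
\end{equation}
\end{definition}

Functions in $\Q$ are continuous, because $1\le f(t)/f(s)\le t/s$ for $s\le t$. So \eqref{e:profile} says that $n/\xi_n$ is the first point at which $f$ takes the value $n$, where $n/0=\infty$ means that $f$ never does.

\begin{lemma}\label{L:order}\leavevmode
\begin{enumerate}
\item[(i)] Every normalized $\xi\in\co$ has a profile, and every $f\in\Q$ is a profile of exactly one normalized $\xi\in\co$.
\item[(ii)] If $f$ and $g$ are profiles of $\xi$ and $\eta$, then $(\xi)\subset(\eta)$ if and only if $f=O(g)$.
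\end{enumerate}
\end{lemma}

\begin{proof}
(i) Given $\xi$, set
\[
f(t):=\max_{j\in\mathbb N}\,\min(j,\,t\xi_j).
\]
Then $f$ is nondecreasing and $f(1)=1$. The ratio $f(t)/t=\max_j\min(j/t,\xi_j)$ is nonincreasing, and it tends to $0$ because it is at most $\max(N/t,\xi_N)$ for every $N$. Finally, $f(t)\ge n$ means that $t\xi_j\ge n$ for some $j\ge n$, which is equivalent to $t\xi_n\ge n$.

Given $f\in\Q$, let $t_n\in[1,\infty]$ be the first point at which $f$ takes the value $n$. Then \eqref{e:profile} holds precisely for $\xi_n:=n/t_n$. Here $t_1=1$, $n\le t_n\le t_{n+1}$, and $\xi_n=f(t_n)/t_n$ when $t_n<\infty$. Hence $\xi\in\co$ and $\xi_1=1$.

(ii) The inequality $\xi_{kn}\le k\eta_n$ can be written $n/\eta_n\le kn/\xi_{kn}$, so it says that $g$ reaches $n$ no later than $f$ reaches $kn$. It therefore holds for all $n$ if and only if $\lfloor f/k\rfloor\le g$. This last inequality follows from $f\le kg$, and it implies $f\le k(g+1)\le2kg$. Now apply \eqref{e:calkin}.
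\end{proof}

Let $\omega:=\langle1/n\rangle$. For $p>0$, the function $t^{1/(1+p)}$ is a profile of $\omega^p$, and this explains the exponent in the next lemma.

\begin{lemma}\label{L:transfer}
Let $f$ be a profile of $\xi$, let $p>0$, and let $r:=\frac1{1+p}$. Then $n^p\xi_n$ is almost increasing (resp., almost decreasing) if and only if $f(t)/t^r$ is.
\end{lemma}

\begin{proof}
Set $b_n:=n^p\xi_n$ and replace $f(t)/t^r$ by its power $\varphi(t):=f(t)^{1+p}/t$.

Whenever $\xi_n>0$ we have $b_n=\varphi(n/\xi_n)$, and the points $n/\xi_n$ increase with $n$. So if $\varphi$ is almost decreasing, then so is $b$, since a tail of zeros does no harm. If $\varphi$ is almost increasing, then $f$ is unbounded, no $\xi_n$ vanishes, and $b$ is almost increasing.

For the converse, write $\lesssim$ for inequality up to a constant depending only on $\xi$ and $p$. If $n=\lfloor f(t)\rfloor$, then $\frac{n+1}2\le f(t)\le2n$, while \eqref{e:profile} gives $\frac{\xi_{n+1}}{n+1}<\frac1t\le\frac{\xi_n}n$. Hence
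\[
b_{n+1}\lesssim\varphi(t)\lesssim b_n.
\]
Now let $s\le t$, so that $m:=\lfloor f(s)\rfloor\le n$. If $b$ is almost increasing, then $\varphi(s)\lesssim b_m\lesssim b_{n+1}\lesssim\varphi(t)$. If $b$ is almost decreasing and $m<n$, then $\varphi(t)\lesssim b_n\lesssim b_{m+1}\lesssim\varphi(s)$. If $m=n$, then $f(t)\le2f(s)$, and again $\varphi(t)\lesssim\varphi(s)$.
\end{proof}

\section{\leftline{Sublattices, density and gaps}}\label{S:4}

Let $f$ be a profile of $\xi$. By Lemmas \ref{L:potter} and \ref{L:transfer}, with $r$ ranging over $(0,1)$,
\begin{enumerate}
\item[(a)] $\xi$ is a $\Delta_{1/2}$ sequence $\iff$ $f(t)/t^r$ is almost increasing for some $r>0$;
\item[(b)] $\xi$ is regular $\iff$ $f(t)/t^r$ is almost increasing for some $r>\frac12$;
\item[(c)] $\xi$ is $\infty$-regular $\iff$ $f(t)/t^r$ is almost decreasing for some $r<\frac12$.
\end{enumerate}

\begin{theorem}[Kaftal and Weiss \cite{KW11}]\label{T:density}
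Each of $\PL$, $\DPL$, $\SPL$ and $\SIPL$ is both upper and lower dense in $\PL$.
\end{theorem}

\begin{proof}
Let $I=(\xi)$ belong to one of these lattices, with $\xi$ a normalized generator of the corresponding kind. Let $J=(\eta)$, with $\eta$ normalized, satisfy $I\subsetneq J$ or $J\subsetneq I$. Choose profiles $f$ of $\xi$ and $g$ of $\eta$, and set
\[
h_\theta:=f^{1-\theta}g^\theta\qquad(0\le\theta\le1).
\]
Since $h_\theta(t)/t=(f(t)/t)^{1-\theta}(g(t)/t)^\theta$, we have $h_\theta\in\Q$. Let $L_\theta$ be the principal ideal generated by the sequence with profile $h_\theta$. Then $L_0=I$ and $L_1=J$.

For $\theta<\theta'$ we have $h_{\theta'}/h_\theta=(g/f)^{\theta'-\theta}$. This ratio is bounded above, or bounded away from zero, exactly when $g/f$ is. By Lemma \ref{L:order}(ii), $L_\theta$ is strictly increasing in $\theta$ if $I\subsetneq J$, and strictly decreasing if $J\subsetneq I$. So $L_\theta$ lies strictly between $I$ and $J$ for $0<\theta<1$, which settles the case of $\PL$.

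If $f(t)/t^r$ is almost increasing, then so is
\[
\frac{h_\theta(t)}{t^{(1-\theta)r}}=\Big(\frac{f(t)}{t^r}\Big)^{1-\theta}g(t)^\theta,
\]
because $g$ is nondecreasing. If $f(t)/t^r$ is almost decreasing, then so is
\[
\frac{h_\theta(t)}{t^{(1-\theta)r+\theta}}=\Big(\frac{f(t)}{t^r}\Big)^{1-\theta}\Big(\frac{g(t)}t\Big)^\theta,
\]
because $g(t)/t$ is nonincreasing. Both new exponents tend to $r$ as $\theta\to0$, and the inequalities on $r$ in (a), (b) and (c) are strict. Hence $L_\theta$ belongs to the given lattice for all sufficiently small $\theta>0$.
\end{proof}

\begin{corollary}\label{C:L}
Each of the four lattices is upper dense in $\mathscr L$. None of them has a gap: between any two properly nested members lies a chain of members that is order isomorphic to $\mathbb R$.
\end{corollary}

\begin{proof}
If $(\xi)\subsetneq J\in\mathscr L$, choose $\eta\in\Sigma(J)\setminus\Sigma((\xi))$. Then $(\xi)\subsetneq(\xi+\eta)\subset J$, and Theorem \ref{T:density} applies to the first inclusion. For the chain, take the ideals $L_\theta$ with $\theta$ in a small interval $(0,\varepsilon)$.
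\end{proof}

\begin{remark}\label{R:gaps}
The abstract of the arXiv version of \cite{KW11} also mentions lower density in $\mathscr L$. As Corollaries 3.4 and 3.14 of that paper point out, this fails, so lower density must be understood in $\PL$ as above. Indeed, if $(\xi)\ne F$, then Zorn's Lemma provides an ideal that is maximal among the ideals contained in $(\xi)$ and omitting $\operatorname{diag}\xi$. No ideal lies strictly between it and $(\xi)$.
\end{remark}

The following example shows why we average profiles rather than generators, and why $\theta$ has to be small.

\begin{example}\label{E:examples}
(i) Let $\xi=\omega^{1/2}$ and $\eta=\langle2^{1-n}\rangle$, so that $(\eta)\subsetneq(\xi)\in\SPL$. For $0<\theta<1$, the termwise mean $\zeta:=\xi^{1-\theta}\eta^\theta$ satisfies $\eta=O(\zeta)$, and $\zeta_{kn}\le\eta_n$ when $k\ge1/\theta$. Thus $(\zeta)=(\eta)$, which is neither a new ideal nor am-stable.

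(ii) Let $I=(\omega^p)$ with $0<p<1$ and let $J=F$. Take the profiles $f(t)=t^{1/(1+p)}$ and $g=1$. For $0<\theta<1$ we get $L_\theta=(\omega^{(p+\theta)/(1-\theta)})$, which is am-stable exactly when $\theta<\frac{1-p}2$. This is the condition $(1-\theta)r>\frac12$ from the proof of Theorem \ref{T:density}, so the range of $\theta$ obtained there for $\SPL$ is sharp.
\end{example}

\end{document}
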